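# Exact diffusion law for the quantum walk with broken links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum walk on the line whose links break at random with probability $p$ per time step. For the Hadamard walk the diffusion coefficient is exactly $(1-p)/(2p)$, where simulations had given about $0.40\,(1-p)/p$. For an arbitrary coin it is $K(1-p)/p$, with $K\le 1/2$ given in closed form, whatever the correlations between links at equal times. When the probabilities vary along the line and the coin is symmetric, the ratios $p/(1-p)$ add like resistances in series. For independent links we also obtain the variance at all times, a Gaussian limit and the crossover from ballistic to diffusive motion. Undamped modes give the Hadamard walk a correction of order $\sqrt t$ to its variance, of the right size to account for the low numerical estimate.

*Keywords:* Hadamard walk; decoherence; dynamical percolation; diffusion; renewal process

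## 1. Introduction

Interference lets a quantum walker cover a distance proportional to time, and much of the interest in quantum walks for algorithms and transport comes from this fact [1]. In a real device the interference is degraded by noise, and the motion usually ends up being diffusive. The diffusion coefficient then measures how much of the quantum advantage remains.

This coefficient can be calculated when the noise conserves quasi-momentum, as it does when it acts on the coin alone [2,3,4]. Defects of the lattice are harder to treat. Romanelli, Siri, Abal, Auyuanet and Donangelo [5] introduced a model in which each link is broken with probability $p$ at each step. Their simulations of the Hadamard walk were fitted by $D=K(1-p)/p$ with $K\simeq0.40$, and they warned that a finite-time estimate of $K$ need not be exact. Later runs of 1000 steps gave a spreading rate that depends on the coin angle [6]. The model has also been simulated in two dimensions [7] and with tunneling [8], and its asymptotic states on finite graphs have been found [9].

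Two analytical works are closest to ours. Annabestani, Akhtarshenas and Abolhassani [10] represented the broken links by four translation-invariant Kraus operators. That channel conserves quasi-momentum, so it is not the average of the model of [5]. Ahlbrecht et al. [11] proved a Gaussian limit for coins that fluctuate independently in space and time, and expressed its variance through perturbation theory. One of their examples has random reflections at the sites. Exact diffusion coefficients are also known for tight-binding chains with on-site dephasing [12,13]. To our knowledge, neither the dependence on $p$ nor the constant $K$ has been derived for the model of [5].

In this work we prove that the law $D=K(1-p)/p$ is exact for all $0<p<1$ and all coins, and that $K=1/2$ for the Hadamard coin. The proof does not require the links to be independent of one another. It adapts the forward–backward martingale decomposition of Lyons and Zheng [14], and the approximation scheme of Kipnis and Varadhan [15], from reversible Markov processes to a unitary evolution.

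Section 2 defines the model. In Section 3 we derive an identity for the displacement, which gives the diffusion coefficient for equal links in Section 4 and for unequal links in Section 5. Section 6 contains the variance at finite times. In Section 7 we show that independent broken links are equivalent to repeated measurements, and obtain the Gaussian limit. Section 8 compares the crossover with Brownian motion, and Section 9 presents our conclusions.

## 2. Quantum walk with broken links

The walker has basis states $|n,L\rangle$ and $|n,R\rangle$, with $n\in\mathbb Z$. A coherent step $U$ applies a coin and then moves the $L$ component to the left and the $R$ component to the right. Up to a global phase, the most general coin is

$$\begin{pmatrix}a&b\\ b^*&-a^*\end{pmatrix},\qquad b=b_1+ib_2,\qquad |a|^2+|b|^2=1. \tag{1}$$

It is a *symmetric* matrix when $b_2=0$. This includes the family $a=\cos\theta$, $b=\sin\theta$ of [5,6], where $\theta=\pi/4$ is the Hadamard coin.

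Let link $x$ join the sites $x$ and $x+1$. We assign to it the two states reached by crossing it, $|x,L\rangle$ and $|x+1,R\rangle$, with amplitudes $\alpha_x$ and $\beta_x$. The coherent step is

$$\alpha_x\to a\,\alpha_{x+1}+b\,\beta_x,\qquad \beta_x\to b^*\alpha_x-a^*\beta_{x-1}. \tag{2}$$

The rules of [5] say that the two right-hand sides are exchanged when link $x$ is broken. A phase $e^{ix\arg a}$ on both amplitudes of each link removes the phase of $a$ without affecting this exchange. If $a=0$ the walker never leaves its link, so we assume $a>0$.

We introduce the states $|x\pm\rangle=(|x+1,R\rangle\pm|x,L\rangle)/\sqrt2$, and the projectors $\Pi_\pm$ onto all the $+$ or all the $-$ states. Let $\xi_x(t)$ be 1 if link $x$ is broken at time $t$, and 0 otherwise. The evolution operator is

$$W_t=B_tU\cdots B_1U,\qquad B_t=1-2\sum_x\xi_x(t)\,|x-\rangle\langle x-|. \tag{3}$$

Thus a broken link changes the sign of a single state. After the transform $\sum_xe^{-ikx}$, and with Pauli matrices $\tau_i$ in the $\pm$ basis, the map (2) becomes

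$$U(k)=iy+\mathbf m\cdot\boldsymbol\tau,\qquad y=a\sin k,\qquad \mathbf m=(-a\cos k,\,-b_2,\,b_1). \tag{4}$$

We write $\eta=m_1^2+m_2^2$, and $\int_k$ for $\int_{-\pi}^{\pi}dk/2\pi$.

Link $x$ breaks with a probability $p_x\le p_{\max}<1$, which is fixed in time and may itself be random. Given the $p_x$, the configurations at different times are independent and identically distributed. The joint law of all these variables is invariant under translations. Links may be correlated in any way at equal times. We speak of *equal links* when $p_x=p\in(0,1)$ for all $x$, and then put

$$q=1-p,\qquad r=1-2p,\qquad g=4pq=1-r^2.$$

The model of [5] has equal and independent links.

Unless stated otherwise, the walker starts at the origin with unpolarized chirality. For a real coin $W_t$ is real, so the qubit $(1,i)^T/\sqrt2$ used in [5] gives the same position distribution. We denote by $\sigma^2(t)$ the variance of the distribution averaged over the links, and define $D=\lim_{t\to\infty}\sigma^2(t)/2t$.

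## 3. Displacement of the walker

We call a bounded random operator *covariant* if translating the link variables translates the operator. For such operators we define

$$\langle A,A'\rangle=\tfrac12\,\mathbb E\sum_{c=L,R}\langle0,c|A^\dagger A'|0,c\rangle,\qquad \|A\|^2=\langle A,A\rangle. \tag{5}$$

This averaged trace is cyclic. Indeed, in terms of $2\times2$ blocks, a translation by $n$ gives $\mathbb E\,\mathrm{tr}\,A_{0n}A'_{n0}=\mathbb E\,\mathrm{tr}\,A'_{0,-n}A_{-n,0}$. For non-random operators (5) equals $\int_k\frac12\mathrm{tr}\,A(k)^\dagger A'(k)$.

An observable $A$ that does not depend on the $\xi$'s has two Heisenberg forms at step $j$, before and after the action of the links:

$$A_j^{\rm in}=(UW_{j-1})^\dagger A\,(UW_{j-1}),\qquad A_j^{\rm out}=W_j^\dagger AW_j. \tag{6}$$

Here $W_0=1$, and $A_j^{\rm in}=(U^\dagger AU)^{\rm out}_{j-1}$. We call a covariant observable $v$ *odd* if it has matrix elements only between a $+$ state and a $-$ state. For odd $v$ we consider the sums

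$$S_t(v)=\tfrac12\sum_{j=1}^t\left(v_j^{\rm out}+v_j^{\rm in}\right),\qquad Y_t(v)=\tfrac12\sum_{j=1}^t\left(v_j^{\rm out}-v_j^{\rm in}\right). \tag{7}$$

Each sum telescopes in one situation. Suppose that $Z$ commutes with every $B_j$, so that $Z^{\rm in}_j=Z^{\rm out}_j$. Then

$$[Z+v,U]=0\ \Longrightarrow\ 2Y_t(v)=(Z+v)^{\rm out}_t-(Z+v), \tag{8}$$

$$U^\dagger\!\left(Z-\tfrac v2\right)U=Z+\tfrac v2\ \Longrightarrow\ S_t(v)=\left(Z+\tfrac v2\right)^{\rm out}_t-\left(Z+\tfrac v2\right). \tag{9}$$

If $Z$ is bounded, the corresponding sum stays bounded as $t\to\infty$.

The chirality $J$, equal to $+1$ on $R$ and $-1$ on $L$, is the odd operator $\tau_1$. The position is $N=X+J/2$, where $X$ is the midpoint of the link. The operator $N-J=X-J/2$ gives the site from which a coherent step has brought the walker, so $U^\dagger(X-J/2)U=N$. By (9) we have $S_t(J)=W_t^\dagger NW_t-N$. Its trace vanishes by cyclicity, so the mean position is zero and

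$$\sigma^2(t)=\|S_t(J)\|^2. \tag{10}$$

Let $\mathcal BA$ be the average of $B_jAB_j$ at fixed $p_x$. A matrix element of an odd operator involves only one state $|x-\rangle$, so $\mathcal B$ multiplies it by $1-2p_x$. *Correlations between links play no part in this average.* Let $\Lambda$ be the map that multiplies the same element by

$$\rho_x=\frac{p_x}{1-p_x}\le\rho_{\max}.$$

Given an odd $v$, we put $A=\frac12(1+\Lambda)v$, so that $\mathcal BA=\frac12(1-\Lambda)v$. The fluctuation $\delta_j=B_jAB_j-\mathcal BA$ has zero mean, and

$$\|\delta_j\|^2=\|A\|^2-\|\mathcal BA\|^2=\langle v,\Lambda v\rangle.$$

We transport it to the initial time in two ways. Since $B_jW_j=UW_{j-1}$,

$$\begin{aligned}\Phi_j&=(UW_{j-1})^\dagger\delta_j\,(UW_{j-1})=A_j^{\rm out}-(\mathcal BA)_j^{\rm in},\\ \Psi_j&=W_j^\dagger\delta_jW_j=A_j^{\rm in}-(\mathcal BA)_j^{\rm out}.\end{aligned} \tag{11}$$

Summing over $j\le t$ gives $\sum\Phi_j=S_t(\Lambda v)+Y_t(v)$ and $\sum\Psi_j=S_t(\Lambda v)-Y_t(v)$.

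Each of these families is orthogonal. For $i<j$, the product $\Phi_i^\dagger\Phi_j$ depends on the links at time $j$ only through $\delta_j$, so its average vanishes. In $\langle\Psi_i,\Psi_j\rangle$ the outer factors $W_i^\dagger$ and $W_i$ cancel by cyclicity. What remains depends on the links at time $i$ only through $\delta_i$, and again averages to zero. Both sums therefore have squared norm $t\langle v,\Lambda v\rangle$, and the parallelogram law gives

$$\|S_t(\Lambda v)\|^2+\|Y_t(v)\|^2=t\,\langle v,\Lambda v\rangle. \tag{12}$$

For equal links $\Lambda=p/q$, and the choice $v=J$ shows that, for every coin and at all times,

$$\sigma^2(t)\le\frac{1-p}{p}\,t. \tag{13}$$

## 4. Diffusion coefficient

We now split the chirality into a part for which $Y_t$ is negligible and a part for which $S_t$ is negligible. For a bounded function $f(k)$, consider the odd operators

$$v_f=f\,(m_1\tau_1+m_2\tau_2),\qquad u_f=f\,(m_1\tau_2-m_2\tau_1). \tag{14}$$

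Any operator of the form $\chi(k)\Pi_+$ commutes with all the $B_j$, because these act as the identity on the $+$ states.

With $Z=2fm_3\Pi_+$, the sum $Z+v_f=f(\mathbf m\cdot\boldsymbol\tau+m_3)$ commutes with $U$. Hence $Y_t(v_f)$ is bounded, by (8).

The condition in (9) for $u_f$ reads $[Z,U]=\frac12(u_fU+Uu_f)$. Its right-hand side is $iy\,u_f$, while $[\Pi_+,U]=i(m_1\tau_2-m_2\tau_1)$. It is therefore satisfied by $Z=fy\,\Pi_+$, and $S_t(u_f)$ is bounded.

The required decomposition is

$$J=J_\parallel-u_{m_2/\eta},\qquad J_\parallel=v_{m_1/\eta}. \tag{15}$$

If $b_2\ne0$, then $\eta\ge b_2^2$ and both functions are bounded. Thus $S_t(J)-S_t(J_\parallel)$ and $Y_t(J_\parallel)$ are bounded.

If $b_2=0$, then $J_\parallel=J$, but the function $1/m_1$ diverges at $k=\pm\pi/2$. We take $f=1/m_1$ where $|\cos k|>\epsilon$, and $f=0$ elsewhere. Applying (12) to $J-v_f$ gives

$$\|Y_t(J)\|\le\|Y_t(v_f)\|+\sqrt{t\,\rho_{\max}}\;\|J-v_f\|.$$

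The first term is bounded in $t$, and $\|J-v_f\|\to0$ as $\epsilon\to0$. Hence $\|Y_t(J)\|=o(\sqrt t)$.

In both cases, for equal links, (12) with $v=(q/p)J_\parallel$ yields $\sigma^2(t)=(q/p)\|J_\parallel\|^2\,t+o(t)$. The norm is

$$\|J_\parallel\|^2=\int_k\frac{m_1^2}{\eta}=\int_k\frac{a^2\cos^2k}{a^2\cos^2k+b_2^2}=1-\frac{|b_2|}{\sqrt{a^2+b_2^2}}.$$

We have proved our main result. *For every coin with $a\ne0$, every $0<p<1$ and arbitrary equal-time correlations between the links,*

$$\boxed{\,D=K\,\frac{1-p}{p},\qquad K=\frac12\left(1-\frac{|b_2|}{\sqrt{|a|^2+b_2^2}}\right).\,} \tag{16}$$

The symmetric coins have $K=1/2$, so they attain the bound (13) asymptotically. In particular, $D$ does not depend on the angle $\theta$ for $|\theta|<\pi/2$. The Hadamard walk matches the unbiased classical value $D=1/2$ at $p=1/2$, rather than at the estimated $p=4/9$. It is not confined for any $p<1$.

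The phase of $b$, which can be gauged away in the coherent walk, matters here. The rotation by $\pi/4$ has $|a|=|b_2|=1/\sqrt2$ and the same coherent distribution as the Hadamard coin, but its constant is $K=(1-1/\sqrt2)/2\simeq0.146$.

## 5. Unequal links

Let the coin be symmetric, and let the $p_x$ form a stationary ergodic sequence. We allow perfect links, but assume that there are $\ell_0$ and $\epsilon_0>0$ such that every block of $\ell_0$ links contains one with $p_x\ge\epsilon_0$. We write $\bar\rho=\mathbb E\rho_x$.

The estimate $\|Y_t(J)\|=o(\sqrt t)$ used only (8) and (12), so it still holds. With $v=J/\bar\rho$, eq. (12) gives

$$\|S_t(\Lambda J/\bar\rho)\|^2=t/\bar\rho+o(t).$$

It remains to compare $\Lambda J/\bar\rho$ with $J$. Let $\chi_x$ be a bounded stationary sequence determined by the $p$'s. On link $x$ we put $v=(\chi_{x+1}-\chi_x)J$ and $Z=(\chi_{x+1}+\chi_x)/2$. Then $Z+v/2=\chi(N)$ and $Z-v/2=\chi(N-J)$, so (9) applies. Therefore $S_t$ is bounded on any multiple of $J$ by a finite sum of differences of bounded stationary sequences.

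For $\ell\ge\ell_0$ we define

$$\mu_x=\frac1\ell\sum_{i=0}^{\ell-1}\rho_{x+i},\qquad \nu_x=\frac1\ell\sum_{i=0}^{\ell-1}\frac1{\mu_{x-i}}.$$

Our assumption gives $\mu_x\ge\epsilon_0/(2\ell_0)$. Moreover,

$$\rho_x\nu_x-1=\frac1\ell\sum_{i=0}^{\ell-1}\left(\frac{\rho_x}{\mu_{x-i}}-\frac{\rho_{x+i}}{\mu_x}\right). \tag{17}$$

The $i$-th term is the difference of the sequence $\rho_{x+i}/\mu_x$ at $x-i$ and at $x$. Hence $S_t(J)-S_t(\Lambda\nu J)$ is bounded for each $\ell$. By (12),

$$\|S_t(\Lambda\nu J)-S_t(\Lambda J/\bar\rho)\|^2\le t\,\rho_{\max}\,\mathbb E(\nu_x-1/\bar\rho)^2.$$

The last average is at most $\mathbb E(1/\mu_x-1/\bar\rho)^2$, which tends to zero as $\ell\to\infty$ by the ergodic theorem. Letting first $t$ and then $\ell$ tend to infinity, we find that *for every symmetric coin with $a\neq0$,*

$$\frac1{2D}=\mathbb E\!\left[\frac{p_x}{1-p_x}\right]. \tag{18}$$

Each link acts as a resistance $p_x/(1-p_x)$, and the coherent scattering by the coins adds nothing to it. For instance, if only every $\ell$-th link can break, then $D=\ell(1-p)/(2p)$ after averaging over the starting site.

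## 6. Variance at finite times

From here on the links are equal and independent, as in [5]. Let $J_j^o=\frac12(J+B_jJB_j)$ be the chirality restricted to the links that are intact at time $j$. It commutes with $B_j$, has mean $qJ$ and has squared norm $q$. The $j$-th term of $S_t(J)$ is $W_j^\dagger J^o_jW_j$. Expanding (10), with $\mathcal UA=U^\dagger AU$, gives

$$\sigma^2(t)=qt+2q^2\sum_{j=1}^{t-1}(t-j)\,c_j,\qquad c_j=\langle J,\mathcal U(\mathcal B\mathcal U)^{j-1}J\rangle. \tag{19}$$

For independent links, and with $\bar B=\Pi_++r\,\Pi_-$, the average of (3) is

$$\mathcal BA=\bar BA\bar B+g\sum_x|x-\rangle\langle x-|A|x-\rangle\langle x-|. \tag{20}$$

On a translation-invariant operator the last term equals $g\,\Pi_-\int_kA_{--}(k)$, which couples different momenta. However, it does not contribute to $c_j$. The map $A(k)\mapsto\tau_3\overline{A(k+\pi)}\tau_3$, where the bar conjugates each entry, preserves products and adjoints. It fixes $U$ and $\bar B$, and reverses $J$. By induction, all the operators generated from $J$ in (19) are Hermitian and are reversed by it. They satisfy $A_{--}(k+\pi)=-A_{--}(k)$, so the integral vanishes. Thus

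$$c_j=\int_k\tfrac12\mathrm{tr}\left[\tau_1V_j^\dagger\tau_1V_j\right],\qquad V_j=U(\bar BU)^{j-1}. \tag{21}$$

We fix $0<z<1$ and a momentum with $y\ne0$, and work in the space spanned by $1,\tau_1,\tau_2,\tau_3$. Writing $\mathcal B_0A=\bar BA\bar B$, the contribution of this momentum to $\sum_jc_jz^j$ is $z\langle\tau_1,(\mathcal U^{-1}-z\mathcal B_0)^{-1}\tau_1\rangle$. In terms of the Cayley transforms

$$\mathcal A=\frac{\mathcal U^{-1}-1}{\mathcal U^{-1}+1},\qquad \mathcal L=\frac{1-z\mathcal B_0}{1+z\mathcal B_0},$$

we have $\mathcal U^{-1}-z\mathcal B_0=(1-\mathcal A)^{-1}(\mathcal A+\mathcal L)(1+z\mathcal B_0)$. Since $\mathcal B_0\tau_1=r\tau_1$, the contribution equals

$$\frac{2zM}{(1+rz)^2}-\frac{z}{1+rz},\qquad M=\langle\tau_1,(\mathcal A+\mathcal L)^{-1}\tau_1\rangle. \tag{22}$$

The map $\mathcal A$ annihilates the identity and acts on Pauli vectors as the cross product with $\mathbf m/y$. The map $\mathcal L$ has eigenvalue $\lambda=(1-rz)/(1+rz)$ on $\tau_1$ and $\tau_2$. Its eigenvalues on $\Pi_+$ and $\Pi_-$ are $(1-z)/(1+z)$ and $(1-r^2z)/(1+r^2z)$. Eliminating the component along the identity leaves their harmonic mean acting on $\tau_3$,

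$$\lambda_3=\frac{(1-z)(1-r^2z)}{1-r^2z^2}.$$

Cramer's rule for the remaining $3\times3$ matrix gives

$$M=\frac{\lambda\lambda_3y^2+m_1^2}{\lambda(\lambda\lambda_3y^2+\eta)+\lambda_3m_3^2}=\frac1\lambda\left[1-\frac{h}{a^2\cos^2k+\lambda\lambda_3a^2\sin^2k+h}\right], \tag{23}$$

where $h=b_2^2+b_1^2\lambda_3/\lambda$. We integrate with $\int_k(c\cos^2k+c'\sin^2k)^{-1}=(cc')^{-1/2}$ and substitute in (19). *For every coin, the variance at all times is given by*

$$\sum_{t\ge1}\sigma^2(t)z^t=\frac{z}{(1-z)^2}\left\{q+\frac{2q^2z}{1-rz}\left[1-\frac{2h}{(1+rz)\sqrt{(a^2+h)(a^2\lambda\lambda_3+h)}}\right]\right\}. \tag{24}$$

For a symmetric coin the square bracket reduces to

$$1-2b^2\sqrt{\frac{(1-z)(1-r^2z)}{R_1R_2}},\qquad \begin{aligned}R_1&=a^2(1-rz)^2+b^2(1+rz)^2,\\ R_2&=a^2(1-rz)^2+b^2(1-z)(1-r^2z).\end{aligned} \tag{25}$$

The Hadamard coin has $R_1=1+r^2z^2$ and $R_2=1-2q^2z+r^2z^2$. At $p=0$ the expansion starts with the coherent values $\sigma^2=1,2,3,5$.

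Both $R_1$ and $R_2$ are positive on $[-1,1]$. They have constant term 1 and coefficient $r^2$ for $z^2$, so any non-real zeros have modulus $1/|r|>1$. The braces in (24) therefore equal

$$q+\frac{2q^2z}{1-rz}-\sqrt{1-z}\;G(z),$$

with $G$ analytic in a disc of radius larger than one, and

$$\kappa\equiv G(1)=\frac{q^2b^2}{a\,p^2}\sqrt{\frac{pq}{a^2p^2+b^2q^2}}.$$

The rational part contributes $qt/p-q^2(1-r^t)/(2p^2)$ to the variance. By Darboux's theorem [16], $G$ may be replaced by $G(1)$ in the coefficients of $(1-z)^{-3/2}G$ or $(1-z)^{-1/2}G$, with relative error $O(1/t)$. Thus, *for symmetric coins and fixed $p$,*

$$\sigma^2(t)=\frac{1-p}{p}\,t-2\kappa\sqrt{\frac t\pi}-\frac{q^2}{2p^2}+O(t^{-1/2}). \tag{26}$$

In the same way, the slope at time $t$ gives an apparent constant

$$K(t)\equiv\frac{p}{2q}\left[\sigma^2(t+1)-\sigma^2(t)\right]=\frac12\left[1-\frac{b^2q^{3/2}}{a\sqrt{\pi pt\,(a^2p^2+b^2q^2)}}\right]+O(t^{-3/2}). \tag{27}$$

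For small $p$ the bracket is approximately $1-|\tan\theta|/\sqrt{\pi pt}$. The late-time profile shown in [5] has $p=0.01$ and $t=1000$. For these values the explicit terms of (27) give $K(t)\simeq0.41$, close to the reported $0.40$. They come within one percent of $1/2$ only after about $3\times10^5$ steps. The dependence of (27) on $\theta$ likewise offers an explanation for the angular dependence seen in [6]. These comparisons are indicative, since we have not reproduced the fitting procedures of those works.

The slow convergence has a simple origin. A vector keeps its norm under $(\bar BU)^2$ only if $U$ sends a $+$ state to a $+$ state, which requires $\eta=0$. Hence $(\bar BU(k))^2$ is a strict contraction wherever $\eta>0$. If $b_2\neq0$ this holds uniformly in $k$, and $c_j$ decays exponentially. For a symmetric coin, the $+$ states at $k=\pm\pi/2$ are eigenstates of $U$ which no broken link can disturb. Undamped momenta of this kind cause superdiffusion in some dephasing models [17]. Here they carry no current, and they only delay the diffusive regime.

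## 7. Repeated measurements

Applied to a density matrix, eq. (20) describes a measurement with Kraus operators $\bar B$ and $\sqrt g\,|x-\rangle\langle x-|$. The averaged distribution is therefore that of a walker which is weakly monitored after each coherent step. A detection at link $x$ leaves it in the pure state $|x-\rangle$, whatever its history. The time intervals $T$ and displacements $\Delta$ between detections are then independent, identically distributed pairs, with

$$\Pr(T=j,\ \Delta=x)=g\,|\langle x-|V_j|0-\rangle|^2. \tag{28}$$

This is a classical walk of the Montroll–Weiss type [18]. Since $\eta>0$ for almost every $k$, we have $(\bar BU)^t\psi\to0$ for every state $\psi$. A detection thus occurs with probability one.

Let $w=b_1+iy$, so that $|w|^2=1-\eta$. The amplitudes in (28) have the generating function

$$F=\sum_{j\ge1}z^j\langle-|V_j(k)|-\rangle=z\langle-|(U^\dagger-z\bar B)^{-1}|-\rangle=\frac{z(z-w^*)}{1-z(w-rw^*)-rz^2}.$$

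For $\eta>0$ it is analytic on the closed unit disc. It depends on $k$ only through $\sin k$, so $\Delta$ is symmetrically distributed. On the circle $z=e^{i\omega}$ we write $z-w^*=d\,e^{i\varphi}$, and obtain

$$F=\frac1{e^{-2i\varphi}-r}=\sum_{l\ge1}r^{l-1}e^{2il\varphi}. \tag{29}$$

The point $w^*$ is inside the circle, so $\varphi$ makes one turn when $\omega$ does. As in the winding-number argument for quantum return times [19], Parseval's identity gives

$$\overline T=g\int_k\int\frac{d\omega}{2\pi}\,F^*(-i\partial_\omega F)=g\sum_{l\ge1}2l\,r^{2l-2}=\frac1{2pq}. \tag{30}$$

Similarly, $\overline{\Delta^2}=g\int_km_1^2\int\frac{d\omega}{2\pi}|\partial_yF|^2$. Let $d'$ be the distance from $w^*$ to the circle in the direction $\varphi+\pi$. The chord through $w^*$ and $z$ has length $d+d'=2\cos(\omega-\varphi)$, and the intersecting chords theorem gives $dd'=1-|w|^2=\eta$. We also have

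$$\partial_y\varphi=\frac{\cos\varphi}{d},\qquad \partial_\omega\varphi=\frac{d+d'}{2d}.$$

Changing variables from $\omega$ to $\varphi$ produces the weight $2/[d(d+d')]$. Its average over $\varphi$ and $\varphi+\pi$ is $1/(dd')=1/\eta$. Therefore, using (29),

$$\int\frac{d\omega}{2\pi}|\partial_yF|^2=\frac1\eta\int\frac{d\varphi}{2\pi}|\partial_\varphi F|^2\cos^2\varphi=\frac{2(1+r)^2}{\eta\,g^3},$$

and

$$\overline{\Delta^2}=\frac{8q^2}{g^2}\int_k\frac{m_1^2}{\eta}=\frac K{p^2}. \tag{31}$$

The ratio $\overline{\Delta^2}/(2\overline T)$ equals $Kq/p$. This recovers the coefficient (16) by an independent route, in the form that [5] found for actual measurements.

The position at time $t$ is the sum of three parts. The first is the position of the first detection, which is finite with probability one. The second is the sum of the later displacements, whose number divided by $t$ tends to $1/\overline T$. The third is the motion after the last detection, which is at most one plus the time elapsed since then. That time is at least $l$ with probability at most $\sum_{j\ge l}\Pr(T>j)$, which tends to zero as $l\to\infty$, uniformly in $t$. Only the second part survives division by $\sqrt t$.

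Anscombe's theorem [20] states that the central limit theorem for independent, identically distributed, centered variables of finite variance remains valid for a random number of terms, provided this number divided by $t$ converges in probability to a positive constant. Hence, *for every initial state, the averaged distribution $P_n(t)$ satisfies*

$$\lim_{t\to\infty}\sum_{n\le x\sqrt t}P_n(t)=\int_{-\infty}^x\frac{e^{-u^2/4D}}{\sqrt{4\pi D}}\,du, \tag{32}$$

*with $D$ given by (16).*

## 8. Brownian motion

In [5] the crossover was fitted by the variance of a Brownian particle, $2C\gamma^{-2}(\gamma t-1+e^{-\gamma t})$, with a single viscosity $\gamma$. We can now find its exact form. We take $b\ne0$ and let $p\to0$ with $t=\lfloor s/p\rfloor$.

The matrix $U(k)$ has eigenvalues $e_\pm=iy\pm|\mathbf m|$ and spectral projectors $Q_\pm=\frac12(1\pm\hat{\mathbf m}\cdot\boldsymbol\tau)$, where $\hat{\mathbf m}=\mathbf m/|\mathbf m|$. The eigenvalues are at least $2|b|$ apart, so perturbation theory for $\bar BU=(1-2p\Pi_-)U$ is uniform in $k$. It gives eigenvalues $e_\pm(1-p\gamma_\pm/2)+O(p^2)$, with $\gamma_\pm=2(1\mp\hat m_3)$, and projectors $Q_\pm+O(p)$. For $j\le s/p$ it follows that

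$$V_j=\sum_\pm e_\pm^j\,e^{-pj\gamma_\pm/2}\,Q_\pm+O(p).$$

In (21) the diagonal terms contribute $\frac12\hat m_1^2\sum_\pm e^{-pj\gamma_\pm}$. The cross terms are geometric sequences whose ratios stay away from 1, so they add only $O(t)$ to (19). The errors $O(p)$ add $O(pt^2)$. Both vanish after multiplication by $p^2$, and we obtain

$$\lim_{p\to0}p^2\sigma^2(\lfloor s/p\rfloor)=\int_k\hat m_1^2\sum_\pm\frac{\gamma_\pm s-1+e^{-\gamma_\pm s}}{\gamma_\pm^2}. \tag{33}$$

The crossover is thus a superposition of Brownian curves with viscosities $p\gamma_\pm(k)$. For the Hadamard coin,

$$\hat m_1^2=\frac{\cos^2k}{1+\cos^2k},\qquad \gamma_\pm=2\mp\frac2{\sqrt{1+\cos^2k}}.$$

At short times (33) reduces to $Cs^2$ with $C=1-1/\sqrt2\simeq0.293$, the value used in [5]. The viscosities fill the intervals $[0,(2-\sqrt2)p]$ and $[(2+\sqrt2)p,4p]$. They reach zero, so no single viscosity describes the long times. By contrast, coins with $b_1=0$ have $\gamma_\pm=2$, and for them the Brownian formula with $\gamma=2p$ is exact in this limit.

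## 9. Conclusions

The law $D=K(1-p)/p$, proposed for the broken-link walk on numerical grounds, is exact. It holds for every coin, and correlations between links at equal times do not change it. The constant is given by (16). It takes its largest possible value, $1/2$, for the Hadamard coin and all other symmetric coins with $a\ne0$. For these coins the law extends to unequal links as a sum of resistances.

For independent links the averaged walk is exactly a repeatedly measured one. Its distribution becomes Gaussian, and its variance has an algebraic generating function. For the Hadamard coin the slope of the variance approaches its limit only as $t^{-1/2}$, so simulations lasting a few decoherence times underestimate the diffusion coefficient.

All these results concern the distribution averaged over the links, and they use the independence of successive configurations. Links that remain broken for several steps are not covered by the identity (12).
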